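# Blind Deconvolution from Modulated Inputs without Chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown filter of length $M$ is convolved with $N$ unknown inputs of length $Q$. The inputs lie in a known $K$-dimensional subspace and are multiplied by random signs. Ahmed showed that regularized gradient descent recovers the filter and the inputs to a prescribed accuracy. That proof rests on generic chaining, metric entropy estimates, and convergence lemmas of Li, Ling, Strohmer and Wei. We give a short proof that needs none of these. Its only probabilistic inputs are the matrix Khintchine inequality and concentration on the discrete cube. The conclusion is also stronger: noiseless recovery is exact once $QN\gtrsim(KN+M)\log^2(LN)$, up to coherence factors, where $L$ is the length of each convolution.

## I. Introduction

We study the recovery of $h_0\in\mathbb C^M$ and $s_1,\dots,s_N\in\mathbb C^Q$ from the $L$-point circular convolutions
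$$y_n=h_0\circledast(r_n\odot s_n),\qquad n\in[N],\qquad L\ge\max(Q,M).$$
Here $\odot$ is the entrywise product, and the known vectors $r_n$ consist of independent uniform signs. Each input has the form $s_n=Cx_{0,n}$, where $C$ is a known real or complex $Q\times K$ matrix with orthonormal columns.

The main theorem of Ahmed [1, Theorem 1] says that regularized gradient descent solves this problem at a geometric rate and is stable under noise. We reprove that theorem with two simplifications.

1. A large sieve estimate reduces the filter spectrum to $O(M)$ frequency bands. One union bound over sets of bands then replaces chaining.
2. The regularizer is convex and vanishes at a nearby exact solution. This replaces the term-by-term analysis of its gradient.

### A. Notations

The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for linear maps. We write $\|\cdot\|_F$ for the Frobenius norm, $\mathbf 1_j$ for a standard basis vector, and $\mathbf 1_U$ for the indicator of a set. Inner products are conjugate linear in the first argument. Positive absolute constants are denoted by $c,c_0,c_1,\dots$ or hidden in $\lesssim$. We assume $LN\ge2$ and put $\Lambda=\log(LN)$.

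Let $\mathbf F$ have entries $L^{-1/2}e^{-2\pi\mathrm i\ell m/L}$ for $\ell,m\in[L]$. Let $\mathbf F_M$ and $\mathbf F_Q$ consist of its first $M$ and $Q$ columns, and put $\hat h=\sqrt L\,\mathbf F_Mh$. We stack the $x_n$ into $x\in\mathbb C^{KN}$ and the $r_n$ into $r\in\{\pm1\}^{QN}$. The block diagonal matrix with $N$ blocks $C$ is denoted by $S$. It is an isometry.

In the Fourier domain, with noise $e$, the data are
$$\hat y=\mathcal A(h_0x_0^\top)+e,\qquad \mathcal A(hx^\top)=\big(\hat h\odot\mathbf F_Q(r_n\odot Cx_n)\big)_{n\in[N]},$$
where $\mathcal A$ is extended linearly to $\mathbb C^{M\times KN}$. The lifted matrix $hx^\top$ is written $hx^*$ in [1]. The two conventions differ by conjugating $x$.

### B. Coherence Parameters

Normalize $\|h_0\|^2=\|x_0\|^2=d_0$. As in [1], set
$$\mu^2=\frac{\|\hat h_0\|_\infty^2}{d_0},\qquad \nu^2=\frac{QN\|Sx_0\|_\infty^2}{d_0},\qquad \nu_{\max}^2=Q\max_{q,k}|C_{qk}|^2 .$$
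The number of unknowns, weighted by coherence, is
$$\mathcal K=\mu^2\nu_{\max}^2KN+\nu^2M .$$

### C. Signal Recovery via Regularized Gradient Descent

The objective of [1] is $\tilde F=F+G$, where $F(h,x)=\|\mathcal A(hx^\top)-\hat y\|^2$ and, with $G_0(s)=(s-1)_+^2$,
$$G(h,x)=\rho\Big[G_0\Big(\frac{\|h\|^2}{2d}\Big)+G_0\Big(\frac{\|x\|^2}{2d}\Big)+\sum_{\ell}G_0\Big(\frac{|\hat h_\ell|^2}{8d\mu^2}\Big)+\sum_{j}G_0\Big(\frac{QN|(Sx)_j|^2}{8d\nu^2}\Big)\Big].$$

**Algorithm 1 (descent).** Starting from $z_0=(u_0,v_0)$, set
$$z_{t+1}=(u_{t+1},v_{t+1})=z_t-\eta\nabla\tilde F(z_t).$$
Here $\nabla$ is the Wirtinger gradient, so the derivative of $\tilde F$ in a direction $w$ is $2\operatorname{Re}\langle\nabla\tilde F,w\rangle$.

The parameters are *admissible* if $0.9d_0\le d\le1.1d_0$, $\rho\ge d^2$ and $0<\eta\le1/C_L$, where
$$C_L=d_0\Big[5\|\mathcal A\|^2+\frac{\rho}{d^2}\Big(3+\frac L{\mu^2}+\frac{QN}{\nu^2}\Big)\Big].$$
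This range includes the parameters used in [1].

**Algorithm 2 (initialization).** Let $d\,pq^\top$, with $\|p\|=\|q\|=1$, be the leading term in the singular value decomposition of $\mathcal A^*\hat y$. Let $u_0$ be the Euclidean projection of $\sqrt d\,p$ onto $\{h:\|\hat h\|_\infty\le2\sqrt d\,\mu\}$. Let $v_0$ be the projection of $\sqrt d\,q$ onto $\{x:\sqrt{QN}\|Sx\|_\infty\le2\sqrt d\,\nu\}$.

### D. Main Results

Let $\mathcal N$ be the set of pairs $(h,x)$ with
$$\|h\|,\|x\|\le2\sqrt{d_0},\qquad\|\hat h\|_\infty\le4\mu\sqrt{d_0},\qquad\sqrt{QN}\|Sx\|_\infty\le4\nu\sqrt{d_0}.$$
This is the set $\mathcal N_{d_0}\cap\mathcal N_\mu\cap\mathcal N_\nu$ of [1]. Let $\mathcal N_\varepsilon=\{(h,x):\|hx^\top-h_0x_0^\top\|_F\le\varepsilon d_0\}$, and put $\omega=d_0/75$.

**Theorem 1.** *Let $0<\varepsilon\le1/15$ and $0\le\tau\le\varepsilon$, and suppose that*
$$QN\ge c_0\,\mathcal K\Lambda^2. \tag{1}$$
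*With probability at least*
$$1-2\exp\Big(-c\max\Big\{\frac{\tau^2QN}{\mu^2\nu^2},\ \frac{QN}{\mathcal K}\Big\}\Big) \tag{2}$$
*over the signs, the following holds for all admissible parameters, all $e$ with $\|\mathcal A^*e\|\le\varepsilon d_0/25$, and all $z_0\in\frac1{\sqrt3}\mathcal N\cap\mathcal N_{2\varepsilon/5}$. Every iterate of Algorithm 1 lies in $\mathcal N\cap\mathcal N_\varepsilon$, and*
$$\|u_tv_t^\top-h_0x_0^\top\|_F\le\max\Big\{\tfrac23(1-\eta\omega)^{t/2}\varepsilon d_0+25\|\mathcal A^*e\|,\ \tfrac12\tau d_0\Big\}. \tag{3}$$
*If $\tau=0$ and $e=0$, then $z_t$ converges geometrically to $(\chi h_0,x_0/\chi)$ for some $\chi\ne0$.*

*Moreover, let $\alpha\ge1$. Suppose that $e$ is independent of $r$ and that the real and imaginary parts of its entries are independent $\mathrm{Normal}(0,\sigma^2d_0^2/(2LN))$ variables. Then $\|\mathcal A^*e\|\le\varepsilon d_0/25$ with probability at least $1-4(LN)^{-\alpha}$, provided that*
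$$LN\ge c_\alpha\frac{\sigma^2}{\varepsilon^2}\max(M,KN\Lambda)\,\Lambda, \tag{4}$$
*where $c_\alpha$ depends only on $\alpha$.*

The same tools supply a starting point.

**Theorem 2.** *Let $0<\varepsilon\le1/15$ and $QN\ge c_0\varepsilon^{-2}\mathcal K\Lambda^2$. With probability at least $1-\exp(-c\varepsilon^2QN/\mathcal K)$, for every $e$ with $\|\mathcal A^*e\|\le\varepsilon d_0/25$, Algorithm 2 returns $0.9d_0\le d\le1.1d_0$ and $z_0\in\frac1{\sqrt3}\mathcal N\cap\mathcal N_{2\varepsilon/5}$.*

### E. Discussion

**Theorem 1 contains the main theorem of [1].** That theorem is phrased in terms of the relative error $\delta_t=\|u_tv_t^\top-h_0x_0^\top\|_F/d_0$, which [1, Section I-E] treats as a fixed target accuracy. At accuracy $\tau\in(0,\varepsilon]$, it assumes
$$QN\gtrsim\tau^{-2}(\mu^2\nu_{\max}^2KN^2+\nu^2M)\Lambda^4$$
and has failure probability $2\exp(-c\tau^2QN/(\mu^2\nu^2))$. It concludes that the iterates stay in $\mathcal N\cap\mathcal N_\varepsilon$ and that, at a step with $\delta_t\ge\tau$,
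$$\delta_{t+1}d_0\le\tfrac23(1-\eta\omega)^{(t+1)/2}\varepsilon d_0+50\|\mathcal A^*e\|, \tag{5}$$
with $\omega=d_0/5000$. Its proof uses the noise bound that we have made an explicit hypothesis.

The assumption of [1] implies (1), and (2) is at least the required probability. If $\delta_t\ge\tau$, the first entry of the maximum in (3) is at least $\tau d_0$ at time $t$. It is then at least $\tau d_0/2$ at time $t+1$, because $\eta\omega\le1/225$. So (3) gives (5). The Gaussian noise statement is the same in both theorems.

**Sample complexity.** Condition (1) does not involve the accuracy. Taking $\tau=0$ therefore gives the exact recovery conjectured in [1]. Condition (1) also saves two logarithms and replaces $KN^2$ by $KN$.

**Initialization.** The probability in Theorem 2 is weaker than the one stated in the companion result [1, Theorem 2]. The remark in Appendix E shows that the probability stated there cannot hold in general. Theorem 1 does not depend on either initialization result.

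## II. Applications

### A. Channel Protection and Passive Imaging

Two settings from [1] illustrate (1). For a single bandlimited input we have $N=1$ and $\nu_{\max}=1$, so a modulation rate $Q\gtrsim(\mu^2K+\nu^2M)\log^2L$ gives exact noiseless recovery. In passive imaging the common source is unstructured, so we take $M=L=Q$. It then suffices that $L\gtrsim\mu^2\nu_{\max}^2K\Lambda^2$ and $N\gtrsim\nu^2\Lambda^2$.

### B. Other Related Work

The proof in [1] is the only earlier proof of its theorem that we know. It establishes two restricted isometry properties (RIPs) through the chaining theorem of Krahmer, Mendelson and Rauhut [3], and takes its descent lemmas from Li, Ling, Strohmer and Wei [2]. The 2026 extension to demixing by Hameed and Ahmed [4] follows the same template and leaves exact recovery open. Bahmani and Romberg [5] and Li and Xia [6] treat one input observed through several masks.

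Several ideas below are borrowed.

- The four key conditions, the splitting into a tangent part and a remainder, the sublevel set argument and the projection argument for initialization come from [2]. That work builds on Keshavan, Montanari and Oh [7] and on Sun and Luo [8].
- Iterating the matrix Khintchine inequality goes back to Haagerup and Pisier [9] and is developed systematically in [10]. The Cauchy–Schwarz step in Appendix A is in the spirit of [11]. The decoupling argument is the standard one [12, Section 6.1].
- The sign-flip calculation in Appendix A follows the treatment of Rademacher chaos in [13].
- The envelope estimate in Appendix B is a discrete form of Gallagher's argument for the large sieve [14].

What is new here is the rank-one bound of Lemma 6 and the shorter deterministic argument in Lemmas 1 and 3.

## III. Proofs

### A. Preliminaries

Divide $(h,x)$ by $\sqrt{d_0}$, divide $e$ and $d$ by $d_0$ and $\rho$ by $d_0^2$, and multiply $\eta$ by $d_0$. This reduces everything to $d_0=1$. Put
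$$\kappa=\nu_{\max}\sqrt{K/Q},\qquad\nu_0=\nu/\sqrt{QN},\qquad\beta^2=\mu^2\kappa^2+M\nu_0^2=\mathcal K/(QN).$$
Condition (1) says that $\beta\Lambda$ is a sufficiently small constant. The rows of $S$ have norm at most $\kappa$, so
$$\|Sx\|_\infty\le\kappa\|x\|,\qquad\|\hat h\|_\infty\le\sqrt M\|h\|. \tag{6}$$

For $z=(h,x)$, define
$$D=hx^\top-h_0x_0^\top,\qquad\delta=\|D\|_F,\qquad\Delta=\sqrt{\delta^2+G(z)},\qquad f=\tilde F(z)-\|e\|^2 .$$
Write $\bar\Delta=\max(\Delta,\tau/6)$ and $\zeta=\|\mathcal A^*e\|\le\varepsilon/25$. We work in the region $\Omega=\{z:\Delta\le\varepsilon\}$.

**Lemma 1.** *Let $z\in\Omega$. Every argument of $G_0$ in $G(z)$ is at most $1.08$. In particular, $\|h\|^2,\|x\|^2\le2.4$ and $z\in\mathcal N\cap\mathcal N_\varepsilon$. There is also a scalar $\chi$ with $|\chi|^2,|\chi|^{-2}\le2d$ such that $a=h-\chi h_0$ and $b=x-x_0/\chi$ satisfy*
$$\|a\|\|b\|\le0.08\Delta,\qquad\|a\|^2+\|b\|^2\le3\Delta^2,\qquad G(z-(a,b))=0 .$$

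*Proof.* Each value of $G_0$ is at most $\varepsilon^2/\rho\le0.08^2$, which gives the first assertions.

The rest of the argument is symmetric in $h$ and $x$, so assume $\|h\|\ge\|x\|$. Then $\|h\|^2\ge1-\delta\ge14/15$. Let $P$ project onto $h^\perp$ and put $\chi_1=h_0^*h$. Since $\|Ph_0\|=\|PD\|_F\le\delta$, we have
$$\|h-\chi_1h_0\|=\|h\|\|Ph_0\|\le\delta\|h\|,\qquad|\chi_1|\ge0.99\|h\| .$$
Set $k=\max(1,|\chi_1|/\sqrt{2d})$ and $\chi=\chi_1/k$. Then $0.9\le|\chi|^2\le2d$, so $G(\chi h_0,x_0/\chi)=0$. The first term of $G$ gives
$$G(z)\ge\rho(k^2-1)^2\ge3(k-1)^2 .$$
By orthogonality,
$$\|a\|^2=\|h-\chi_1h_0\|^2+|\chi|^2(k-1)^2\le\|h\|^2\Delta^2 .$$
Also $\chi_1b=(h_0^*D)^\top-(k-1)x_0$, so
$$0.99\|h\|\|b\|\le\delta+\sqrt{G/3}\le\sqrt{4/3}\,\Delta .$$
Thus $\|a\|\le\|h\|\Delta$ and $\|b\|\le1.2\Delta/\|h\|$. The claimed bounds follow from $\Delta\le1/15$ and from $s+1.44/s\le3$ on $[14/15,\,2.4]$. ∎

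### B. Proof Strategy

The descent analysis uses the signs only through the following *local RIP*, proved in Lemma 4. For every $z\in\Omega$, with $a,b$ as in Lemma 1,
$$\|\mathcal A(ab^\top)\|\le\bar\Delta/6,\qquad\big|\,\|\mathcal AD\|-\delta\,\big|\le\bar\Delta/4 . \tag{7}$$

These bounds make $f$ comparable to $\Delta^2$. Indeed,
$$f=\|\mathcal AD\|^2+G-2\operatorname{Re}\langle\mathcal A^*e,D\rangle .$$
The last term is at most $3\zeta\Delta$ in modulus, because $D$ has rank at most two. By (7), $(\|\mathcal AD\|^2+G)^{1/2}$ differs from $\Delta$ by at most $\bar\Delta/4$. Hence, on $\Omega$,
$$f\le\big(\tfrac54\bar\Delta+\tfrac65\zeta\big)^2,\qquad\text{and}\qquad f\ge\tfrac9{16}\Delta^2-3\zeta\Delta\quad\text{if }\Delta\ge\tau/6 . \tag{8}$$
The second inequality implies
$$\Delta\le\max\big\{\tau/6,\ \tfrac43\sqrt{f_+}+\tfrac{16}3\zeta\big\}\quad\text{on }\Omega. \tag{9}$$
It is therefore enough to make $f$ decrease.

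### C. Key Conditions

#### 1) Local smoothness

**Lemma 2.** *If $0\le s\le1/C_L$ and the segment from $z$ to $z-s\nabla\tilde F(z)$ lies in $\Omega$, then*
$$f(z-s\nabla\tilde F(z))\le f(z)-s\|\nabla\tilde F(z)\|^2 .$$

*Proof.* We bound the second derivative at a point of $\Omega$ in a unit direction $w=(p,q)$. For $F$ it equals
$$2\|\mathcal A(px^\top+hq^\top)\|^2+4\operatorname{Re}\langle\mathcal AD-e,\mathcal A(pq^\top)\rangle,$$
which is at most $9.6\|\mathcal A\|^2+2\delta\|\mathcal A\|^2+2\zeta\le10\|\mathcal A\|^2+1$.

Each term of $G$ has the form $\rho G_0(\|Pz\|^2)$ with $P$ linear. Its first derivative is Lipschitz along the segment. By Lemma 1, its second derivative is almost everywhere at most
$$\rho\big(8\|Pz\|^2+4(\|Pz\|^2-1)_+\big)\|Pw\|^2\le9\rho\|Pw\|^2 .$$
Summing over all terms,
$$\sum_P\|Pw\|^2\le\frac1d\Big(\frac12+\frac L{8\mu^2}+\frac{QN}{8\nu^2}\Big).$$
So the second derivative of $\tilde F$ is at most $2C_L$. By Taylor's formula, $f$ decreases by at least $(2s-C_Ls^2)\|\nabla\tilde F(z)\|^2$. ∎

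#### 2) Local regularity

**Lemma 3.** *Assume (7), and put $\theta=\max(\tau/6,10\zeta)$. If $z\in\Omega$ and $\Delta\ge\theta$, then $\|\nabla\tilde F(z)\|^2\ge f/75$.*

*Proof.* Here $\bar\Delta=\Delta$, and (8) gives $f\ge\Delta^2/4$. We differentiate in the direction $w=(a,b)$. The function $G$ is convex and $G(z-w)=0$, so
$$2\operatorname{Re}\langle\nabla G,w\rangle\ge G(z).$$
Since $ax^\top+hb^\top=D+ab^\top$,
$$\begin{aligned}2\operatorname{Re}\langle\nabla F,w\rangle&=2\operatorname{Re}\langle\mathcal AD-e,\ \mathcal AD+\mathcal A(ab^\top)\rangle\\&\ge\|\mathcal AD\|^2-\|\mathcal A(ab^\top)\|^2-2\operatorname{Re}\langle\mathcal A^*e,D\rangle-2\zeta\|a\|\|b\| .\end{aligned}$$
Adding these inequalities gives
$$2\|\nabla\tilde F\|\|w\|\ge f-\tfrac1{36}\Delta^2-0.016\Delta^2\ge\tfrac45f .$$
The claim follows from $\|w\|^2\le3\Delta^2\le12f$. ∎

#### 3) Local RIP

**Lemma 4.** *Under (1), with probability at least (2), the bounds (7) hold for all admissible $d,\rho$ and all $z\in\Omega$.*

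We deduce this from two lemmas, proved in Appendices A and B. The first concerns a fixed subspace.

**Lemma 5.** *Let $W_1,\dots,W_m$ be fixed $LN\times QN$ matrices, with $m\le2LN$ and*
$$\Big\|\sum_iW_iW_i^*\Big\|\le\gamma^2,\qquad\Big\|\sum_iW_i^*W_i\Big\|\le\gamma^2 . \tag{10}$$
*Let $B=[W_1r,\dots,W_mr]$ and $\Sigma=\mathbb E B^*B$.*

*(i) We have $\mathbb E\|B^*B-\Sigma\|\lesssim\gamma(\|\Sigma\|^{1/2}+\gamma)\Lambda$.*

*(ii) Suppose that $\|\Sigma\|\le2$, $0<\xi\le1$, $\gamma\Lambda\le c\xi$ and $\lambda>0$. With probability at least $1-\exp(-c\xi^2/\lambda^2)$,*
$$|w^*(B^*B-\Sigma)w|\le\xi\quad\text{whenever }\|w\|\le1\text{ and }\Big\|\sum_iw_iW_i\Big\|\le\lambda .$$
*For $\lambda=\gamma$, the last condition follows from $\|w\|\le1$.*

To apply this lemma, take $g\in\mathbb C^L$. Let $\Phi_g$ be block diagonal with $N$ blocks $\operatorname{diag}(g)\mathbf F_Q$, and put $W(g,x)=\Phi_g\operatorname{diag}(Sx)$. Then
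$$\mathcal A(hx^\top)=W(\hat h,x)r,\qquad\|W(g,x)\|\le\|g\|_\infty\|Sx\|_\infty .$$
All entries of $\mathbf F$ have modulus $L^{-1/2}$, so
$$\mathbb E\langle W(g,x)r,W(g',x')r\rangle=L^{-1}\langle g,g'\rangle\langle x,x'\rangle . \tag{11}$$
In particular, $\mathbb E\|\mathcal AZ\|^2=\|Z\|_F^2$ for every $Z$. We use two families of matrices.

- The family $\{W(g,\mathbf 1_k)\}_{k\le KN}$ satisfies (10) with $\gamma=\kappa\|g\|_\infty$. Indeed, $\|\Phi_g\|\le\|g\|_\infty$, and the diagonal matrices $E_k=\operatorname{diag}(S\mathbf 1_k)$ satisfy $\sum_kE_kE_k^*=\sum_kE_k^*E_k\preceq\kappa^2I$.
- The family $\{W(\hat{\mathbf 1}_i,x_0)\}_{i\le M}$ satisfies (10) with $\gamma=\nu_0\sqrt M$, because each member has norm at most $\nu_0$.

For $g=\hat h_0$, call their union the *tangent family*. It satisfies (10) with $\gamma=\beta$. Its matrix $B$ maps $(u,v)$ to $\mathcal A(ux_0^\top+h_0v^\top)$, and $\|\Sigma\|\le2$.

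The second lemma is an upper bound for all rank-one matrices.

**Lemma 6.** *Let $t\ge0$. With probability at least $1-e^{-t^2}$, all $h$ and $x$ satisfy*
$$\|\mathcal A(hx^\top)\|\le2\|h\|\|x\|+c_1\Big(\kappa\Lambda\|\hat h\|_\infty\|x\|+\sqrt{M\Lambda}\,\|h\|\|Sx\|_\infty+t\|\hat h\|_\infty\|Sx\|_\infty\Big).$$

*Proof of Lemma 4.* Put $\lambda=\min(\beta,\mu\nu_0/\tau)$, with $\lambda=\beta$ if $\tau=0$. Then (2) equals $1-2\exp(-c/\lambda^2)$. We use two events:

- Lemma 5(ii) for the tangent family, with $\xi=1200^{-2}$ and with $36\lambda$ in place of $\lambda$;
- Lemma 6 with $t=c_2/\lambda$, for a small constant $c_2$.

Neither event depends on $d$, $\rho$ or $z$, and together they have the required probability.

Let $z\in\Omega$. We may assume $\bar\Delta>0$, since otherwise $a=b=0$. By Lemma 1 and (6),
$$\|\hat a\|_\infty\le\min(6\mu,\ 2\sqrt M\Delta),\qquad\|Sb\|_\infty\le\min(6\nu_0,\ 2\kappa\Delta).$$
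Therefore
$$\nu_0\|\hat a\|_\infty+\mu\|Sb\|_\infty\le\min(12\mu\nu_0,\ 4\beta\Delta)\le72\lambda\bar\Delta . \tag{12}$$
Lemma 6 now gives
$$\|\mathcal A(ab^\top)\|\le0.16\Delta+c_3(\beta\Lambda+c_2)\bar\Delta\le\bar\Delta/6,$$
provided that $c_2$ is small and $c_0$ is large.

Next, let $T=D-ab^\top=(a/\chi)x_0^\top+h_0(\chi b)^\top$. The vector $w=(a/\chi,\chi b)/(4\bar\Delta)$ has norm at most $1$. By (12), it satisfies $\|\sum_iw_iW_i\|\le36\lambda$. Hence
$$\big|\|\mathcal AT\|^2-\|T\|_F^2\big|\le(\bar\Delta/300)^2,\qquad\text{so}\qquad\big|\|\mathcal AT\|-\|T\|_F\big|\le\bar\Delta/300 .$$
By the triangle inequality,
$$\big|\|\mathcal AD\|-\delta\big|\le\big(\tfrac1{300}+\tfrac16+0.08\big)\bar\Delta=\bar\Delta/4 .\qquad∎$$

#### 4) Noise robustness

**Lemma 7.** *For the Gaussian noise of Theorem 1, condition (4) implies $\zeta\le\varepsilon/25$ with probability at least $1-4(LN)^{-\alpha}$.*

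The proof is in Appendix C.

### D. Proof of Theorem 1

Work on the event of Lemma 4, and write $f_t,\Delta_t$ for the values at $z_t$. Since $z_0\in\frac1{\sqrt3}\mathcal N$ and $d\ge0.9$, every argument of $G_0$ at $z_0$ is below $1$. Thus $G(z_0)=0$ and $\Delta_0\le2\varepsilon/5$. By (8),
$$f_0\le\big(\tfrac12\varepsilon+\tfrac65\zeta\big)^2 .$$
By (9), every point of $\Omega$ with $f\le f_0$ satisfies
$$\Delta\le\tfrac23\varepsilon+7\zeta<\varepsilon . \tag{13}$$

Suppose that $z_t\in\Omega$ and $f_t\le f_0$. If the segment from $z_t$ to $z_{t+1}$ left $\Omega$, it would have a first point with $\Delta=\varepsilon$. Lemma 2 gives $f\le f_0$ at that point, contradicting (13). By induction, all iterates lie in $\Omega\subset\mathcal N\cap\mathcal N_\varepsilon$, and
$$f_{t+1}\le f_t-\eta\|\nabla\tilde F(z_t)\|^2 . \tag{14}$$

If $\Delta_t\ge\theta$, Lemma 3 gives $f_{t+1}\le(1-\eta\omega)f_t$. Otherwise (8) gives $f_{t+1}\le f_t\le(\frac54\theta+\frac65\zeta)^2$. Therefore
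$$\sqrt{(f_t)_+}\le\max\big\{(1-\eta\omega)^{t/2}\big(\tfrac12\varepsilon+\tfrac65\zeta\big),\ \tfrac54\theta+\tfrac65\zeta\big\}.$$
Inserting this in (9) gives
$$\Delta_t\le\max\big\{\tfrac23(1-\eta\omega)^{t/2}\varepsilon+7\zeta,\ \tfrac53\theta+7\zeta\big\}.$$
Since $\frac53\theta+7\zeta\le2.4\,\theta=\max(0.4\tau,24\zeta)$, we obtain (3).

If $\tau=0$ and $e=0$, then $f_t\ge0$ decays geometrically, and (14) gives $\|z_{t+1}-z_t\|^2\le\eta f_t$. So $z_t$ converges geometrically. By (3), its limit is a factorization of $h_0x_0^\top$.

The statement about Gaussian noise is Lemma 7. ∎

## IV. Conclusion

The recovery guarantee of [1] follows from a two-sided estimate on one fixed subspace and a one-sided estimate for rank-one matrices. Neither requires chaining, and together they give exact recovery from finitely many samples. Our argument still uses the regularizer to keep the iterates incoherent. It does not settle whether the regularizer can be dropped.

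## Appendix

We use two textbook inequalities.

**Fact 1** (matrix Khintchine [15, Theorem 4.1.1]). *Let $X_j$ be fixed complex $n_1\times n_2$ matrices, and put $V^2=\max(\|\sum X_jX_j^*\|,\|\sum X_j^*X_j\|)$. If the $\xi_j$ are independent uniform signs or independent standard real Gaussians, then for $t\ge0$,*
$$\mathbb E\Big\|\sum\xi_jX_j\Big\|\le V\sqrt{2\log(n_1+n_2)},\qquad\mathbb P\Big(\Big\|\sum\xi_jX_j\Big\|\ge t\Big)\le(n_1+n_2)e^{-t^2/(2V^2)}.$$

**Fact 2** (concentration on the cube [16, Theorems 3.1 and 5.3]). *Let $r^j$ denote $r$ with its $j$th sign flipped. Suppose that a real function $\phi$ satisfies $\sum_j(\phi(r)-\phi(r^j))_+^2\le V^2$ for every $r$. Then $\operatorname{Var}\phi\le V^2/2$, and $\mathbb P(\phi>\mathbb E\phi+Vt)\le e^{-t^2}$ for $t\ge0$.*

### A. Proof of Lemma 5

*Part (i).* Write $B=\sum_jr_jB_j$, where $B_j=[W_1\mathbf 1_j,\dots,W_m\mathbf 1_j]$. Then
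$$\sum_jB_j^*B_j=\Sigma,\qquad\sum_jB_jB_j^*=\sum_iW_iW_i^*\preceq\gamma^2I .$$
Let $B'=\sum_jr_j'B_j$ be an independent copy of $B$. If $J$ is a uniformly random set of indices, then
$$B^*B-\Sigma=4\,\mathbb E_J\sum_{j\in J,\ k\notin J}r_jr_kB_j^*B_k .$$
For fixed $J$, replacing $r_k$ by $r_k'$ preserves the law of the sum and turns it into a conditional expectation of $B^*B'$. Jensen's inequality gives
$$\mathbb E\|B^*B-\Sigma\|\le4\,\mathbb E\|B^*B'\| .$$

Condition on $r'$ and apply Fact 1 to $B^*B'=\sum_jr_jB_j^*B'$. One of the two variance matrices has norm at most $\gamma^2\|B'\|^2$. The other is $Y^*Y$, where $Y$ is the block column with blocks $B'^*B_j$. Thus
$$\mathbb E\|B^*B'\|\lesssim\sqrt\Lambda\,\big(\gamma\,\mathbb E\|B'\|+\mathbb E\|Y\|\big).$$
Fact 1 gives $\mathbb E\|B'\|\lesssim\sqrt\Lambda(\|\Sigma\|^{1/2}+\gamma)$.

Next, $Y=\sum_kr_k'Y_k$, where $Y_k$ is the block column with blocks $B_k^*B_j$. We have
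$$\sum_kY_k^*Y_k=\sum_jB_j^*\Big(\sum_kB_kB_k^*\Big)B_j\preceq\gamma^2\Sigma .$$
Also, $\|\sum_kY_kY_k^*\|^{1/2}$ is the norm of the block matrix whose $(j,k)$ block is $B_k^*B_j$. Test this matrix against unit block vectors $(p_j)$ and $(q_k)$, with $p_j,q_k\in\mathbb C^m$. Put $p^i=(\overline{p_j(i)})_j$ and $q^l=(\overline{q_k(l)})_k$. By Cauchy–Schwarz and (10),
$$\Big|\sum_{j,k}p_j^*B_k^*B_jq_k\Big|=\Big|\sum_{i,l}\langle W_iq^l,W_lp^i\rangle\Big|\le\Big(\sum_{i,l}\|W_iq^l\|^2\Big)^{1/2}\Big(\sum_{i,l}\|W_lp^i\|^2\Big)^{1/2}\le\gamma^2 .$$
Fact 1 now gives $\mathbb E\|Y\|\lesssim\sqrt\Lambda\,\gamma(\|\Sigma\|^{1/2}+\gamma)$, which proves (i).

*Part (ii).* Let $X(r)$ be the maximum of $|w^*(B^*B-\Sigma)w|$ over the allowed $w$. By (i), $\mathbb EX\le0.4\,\xi$ if $c$ is small enough.

Fix $r$, take a maximizer $w$, and put $W=\sum_iw_iW_i$. Then
$$X(r)=\big|\|Wr\|^2-\|W\|_F^2\big|,\qquad\|W\|_F^2=w^*\Sigma w\le2,\qquad\|W\|\le\lambda .$$
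Flipping one sign gives
$$\|Wr\|^2-\|Wr^j\|^2=4r_j\operatorname{Re}(W^*Wr)_j-4\|W\mathbf 1_j\|^2 .$$
Therefore
$$\sum_j\big(X(r)-X(r^j)\big)_+^2\le32\lambda^2\big(\|Wr\|^2+\|W\|_F^2\big)\le32\lambda^2\big(X(r)+4\big).$$
So Fact 2 applies to $\phi=\sqrt{X+4}$ with $V=6\lambda$. Since $\mathbb E\phi\le2+\xi/10$, we have $\phi\le2+\xi/5$ except with probability $\exp(-\xi^2/(60\lambda)^2)$. This bound on $\phi$ implies $X\le\xi$.

Finally, $\|\sum_iw_iW_i\|\le\gamma\|w\|$ by Cauchy–Schwarz and (10). ∎

### B. Proof of Lemma 6

*Step 1: one set of frequencies.* Fix $U\subset[L]$. Put $p_U=|U|/L$ and $B_Ux=W(\mathbf 1_U,x)r$. Lemma 5(i) applies with $\gamma=\kappa$ and, by (11), $\Sigma=p_UI$. By Markov's inequality, with probability at least $1/2$,
$$\|B_U\|\le m_U:=\sqrt{p_U}+c_4\kappa\Lambda .$$
Define
$$\phi(r)=\max\{\|B_Ux\|-m_U\|x\|:\ \|Sx\|_\infty\le1\}.$$
For these $x$ we have $\|W(\mathbf 1_U,x)\|\le1$. So $\phi$ is a maximum of affine functions of $r$ whose gradients have norm at most $1$, and Fact 2 applies with $V=2$. Since $\mathbb P(\phi\le0)\ge1/2$, the variance bound and Chebyshev's inequality give $\mathbb E\phi\le2$. By homogeneity, for any $t_U\ge0$, with probability at least $1-e^{-t_U^2}$,
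$$\|B_Ux\|\le m_U\|x\|+2(1+t_U)\|Sx\|_\infty\quad\text{for all }x.$$

*Step 2: all unions of bands.* Cut $[L]$ into consecutive *bands* of length $J=\lceil L/(9M)\rceil$, the last of which may be shorter. If $U$ is a union of $k\ge1$ bands, then $k\le1+9Mp_U$. There are at most $L^k$ such unions. Choose $t_U^2=t^2+k\log(2L)$. The failure probabilities sum to at most $e^{-t^2}\sum_{k\ge1}2^{-k}=e^{-t^2}$. Outside this failure event, every nonempty union of bands $U$ and every $x$ satisfy
$$\|B_Ux\|\le\sqrt{p_U}\big(\|x\|+c_5\sqrt{M\Lambda}\,\|Sx\|_\infty\big)+c_5\big(\kappa\Lambda\|x\|+(\sqrt\Lambda+t)\|Sx\|_\infty\big). \tag{15}$$

*Step 3: the envelope of a spectrum.* Given $h$, let $g_\ell$ be the maximum of $|\hat h|$ on the band containing $\ell$. The cyclic differences $\hat h_{\ell+1}-\hat h_\ell$ form the transform of $(h_m(e^{-2\pi\mathrm im/L}-1))_{m\le M}$. By Parseval's identity,
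$$\sum_\ell|\hat h_{\ell+1}-\hat h_\ell|^2\le(2\pi M/L)^2\,L\|h\|^2 .$$
The quantity $g_\ell-|\hat h_\ell|$ is at most the sum of the moduli of the differences within the band of $\ell$, and there are at most $J-1$ of them. Cauchy–Schwarz and $J(J-1)\le2(L/(9M))^2$ give
$$\big\|g-|\hat h|\big\|^2\le J(J-1)(2\pi M/L)^2\,L\|h\|^2\le L\|h\|^2 .$$
Hence $\|g\|^2\le4L\|h\|^2$.

*Step 4: integration over level sets.* Put $H=\|\hat h\|_\infty$. For $0\le s<H^2$, the set $U_s=\{\ell:g_\ell^2>s\}$ is a nonempty union of bands. Since $|\hat h_\ell|^2\le g_\ell^2=\int_0^{H^2}\mathbf 1_{U_s}(\ell)\,ds$, we have
$$\|\mathcal A(hx^\top)\|^2\le\int_0^{H^2}\|B_{U_s}x\|^2\,ds,\qquad\int_0^{H^2}p_{U_s}\,ds=\frac{\|g\|^2}L\le4\|h\|^2 .$$
Insert (15) and use the triangle inequality in $L^2([0,H^2])$. This gives
$$\|\mathcal A(hx^\top)\|\le2\|h\|\big(\|x\|+c_5\sqrt{M\Lambda}\,\|Sx\|_\infty\big)+c_5H\big(\kappa\Lambda\|x\|+(\sqrt\Lambda+t)\|Sx\|_\infty\big).$$
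The lemma follows, because $H\sqrt\Lambda\le\sqrt{M\Lambda}\,\|h\|$ by (6). ∎

### C. Proof of Lemma 7

Let $\mathbf f_\ell^*$ be the rows of $\mathbf F_M$. Let $\mathbf c_{\ell n}^\top$ be the rows of the block diagonal matrix with blocks $\sqrt L\,\mathbf F_Q\operatorname{diag}(r_n)C$. Then $\mathcal A^*e=\sum_{\ell,n}e_{\ell n}\mathbf f_\ell\mathbf c_{\ell n}^*$, and
$$\|\mathbf f_\ell\|^2=M/L,\qquad\sum_\ell\mathbf f_\ell\mathbf f_\ell^*=I,\qquad\sum_{\ell,n}\mathbf c_{\ell n}\mathbf c_{\ell n}^*=LI .$$
Each $\mathbf c_{\ell n}$ is supported on $K$ entries, and each of these is a sum of signs with a unit coefficient vector. Apply Fact 1 to these scalar sums, and take a union bound over at most $(LN)^2$ of them. Except with probability $2(LN)^{-\alpha}$,
$$\max_{\ell,n}\|\mathbf c_{\ell n}\|^2\le2(\alpha+2)K\Lambda .$$
Condition on such an $r$ and split $e$ into real and imaginary parts. Then $\mathcal A^*e$ is a Gaussian series as in Fact 1, with
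$$V^2\le\frac{\sigma^2}{LN}\max\big(M,\ 2(\alpha+2)KN\Lambda\big).$$
Under (4),
$$\mathbb P(\zeta>\varepsilon/25\mid r)\le2LN\exp\big(-\varepsilon^2/(1250V^2)\big)\le2(LN)^{-\alpha}.\qquad∎$$

### D. Proof of Theorem 2

Put $Z_0=h_0x_0^\top$. Moving the two spectra across the inner product gives
$$\langle uv^\top,\mathcal A^*\mathcal AZ_0\rangle=\big\langle W(\overline{\hat h_0},v)r,\ W(\overline{\hat u},x_0)r\big\rangle .$$
Replace every spectrum in the tangent family by its complex conjugate. The new family still has $\gamma=\beta$ and $\|\Sigma\|\le2$. For its matrix $B$, the right side above equals $\langle B(0,v),B(\bar u,0)\rangle$. By (11), the mean of this quantity is $\langle uv^\top,Z_0\rangle$. Lemma 5(ii) with $\lambda=\beta$ therefore gives, with the stated probability,
$$\|\mathcal A^*\mathcal AZ_0-Z_0\|\le\|B^*B-\Sigma\|\le\varepsilon/20 .$$
So $Y=\mathcal A^*\hat y$ satisfies $\|Y-Z_0\|\le\xi:=\varepsilon/10$. By Weyl's inequality, $|d-1|\le\xi$ and $\|d\,pq^\top-Z_0\|\le2\xi$.

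Let $\chi_1=\sqrt d\,h_0^*p$ and $\chi_2=\sqrt d\,x_0^*q$. Projecting $dp=Y\bar q$ onto $h_0^\perp$ gives $\|\sqrt d\,p-\chi_1h_0\|\le\xi/\sqrt d$. The projection that defines $u_0$ is $1$-Lipschitz and fixes both $0$ and $\chi_1h_0$. Hence
$$\|u_0\|\le\sqrt d,\qquad\|u_0-\chi_1h_0\|\le\xi/\sqrt d .$$
The same bounds hold for $v_0$ and $\chi_2x_0$. Together with the constraints in Algorithm 2 and $d\le4/3$, they give $z_0\in\frac1{\sqrt3}\mathcal N$.

Finally, $|\chi_1\chi_2-1|=|h_0^*(d\,pq^\top-Z_0)\bar x_0|\le2\xi$. Therefore
$$\|u_0v_0^\top-Z_0\|_F\le\|u_0v_0^\top-\chi_1\chi_2Z_0\|_F+2\xi\le4\xi=2\varepsilon/5 .\qquad∎$$

### E. A Remark on the Initialization Probability

The result [1, Theorem 2] states a failure probability of $2\exp(-c\varepsilon^2QN/(\mu^2\nu^2))$. To see that this is too small, take $N=K=1$, $L=Q=n^3$, $M=n^2$ and $e=0$. Let $C$ be the constant unit column, $h_0=\mathbf 1_1$ and $x_0=1$. All three coherences equal $1$, and the sample size condition of [1] holds for fixed $\varepsilon$ and large $n$.

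In this case $d$ is the norm of the vector with entries $Q^{-1}\sum_qr_qr_{q+m}$ for $0\le m<M$, with indices taken modulo $Q$. Condition on the first $5n^2$ signs being $+1$. Each entry then has mean at least $4/n$, so $d$ has conditional mean at least $4$. Since $d\le n$, it exceeds $2$ with conditional probability at least $2/n$.

The conclusion $d\le1.1$ therefore fails with probability at least $2^{1-5n^2}/n$. For large $n$, this exceeds $2\exp(-c\varepsilon^2n^3)$.
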